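\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title{\bf Stratified solutions and large amplitude entropy waves in ideal compressible MHD}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove local existence and uniqueness for three-dimensional ideal compressible magnetohydrodynamics (MHD) when the density, the entropy and the equation of state are smooth along a family of material surfaces but merely bounded across them. The magnetic field is assumed to be transversal to the surfaces wherever this roughness occurs. The lifespan does not depend on the number or the spacing of the layers, and no smallness or Rayleigh--Taylor sign condition is needed. We then prove stability under weak convergence of the layered medium, with an error estimate. This justifies large amplitude high frequency entropy waves on an arbitrary smooth MHD flow, for any phase transversal to the field. It also gives a derivation of the Kapila two-phase model with a magnetic field from inviscid flows with sharp interfaces. The proofs rest on a tame estimate in which the medium is never differentiated across the rough layers.
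\end{abstract}

\section{Introduction}

\subsection{Layered flows in ideal MHD}

The subject of this paper is the following system on the torus $\T^3=(\mathbb R/\mathbb Z)^3$:
\begin{equation}\label{mhd}
\left\{
\begin{aligned}
&\p_t\rho+\dv(\rho u)=0,\qquad \p_t(\rho S)+\dv(\rho Su)=0,\\
&\p_t(\rho u)+\dv(\rho u\otimes u-B\otimes B)+\nabla\bigl(P+\tfrac12|B|^2\bigr)=0,\\
&\p_tB-\nabla\times(u\times B)=0,\qquad \dv B=0 .
\end{aligned}\right.
\end{equation}
Here $u$ is the velocity and $B$ the magnetic field. The density $\rho$, the pressure $P>0$ and the entropy $S$ are related by a smooth law $1/\rho=\tau(P,S)$ with $\tau>0$ and $\p_P\tau<0$. We allow $S$ to be a vector, so that it can also carry mass fractions or a label distinguishing different gases.

The entropy belongs to a linearly degenerate field, and its oscillations are not destroyed by shock formation. This raises two classical questions.
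\begin{itemize}
\item[(A)] Can the Cauchy problem be solved when $S$ is regular along a family of material surfaces and only bounded across them? Such solutions are called \emph{stratified}.
\item[(B)] Suppose that initially $S=S(x,\varphi(x)/\eps)$ oscillates with an amplitude of order one. Are there stable solutions on a time interval independent of $\eps$, and what is their limit?
\end{itemize}
In one space dimension, (B) was studied by Serre \cite{Se}, E \cite{E} and Heibig \cite{He}, and (A) was answered by Corli and Gu\`es \cite{CG}.

In several dimensions, layers of different density respond differently to a pressure gradient, which produces shear and Rayleigh--Taylor instability. Cheverry, Gu\`es and M\'etivier showed that strong oscillations on a linearly degenerate field can be unstable \cite{CGM1}. They constructed large amplitude waves, including entropy waves for the Euler equations, when the underlying flow solves an overdetermined system \cite{CGM2}. For the Euler equations a restriction appears even for a single entropy jump, along which the pressure has to be constant \cite{WZZ}. To our knowledge, neither (A) nor, for a general smooth underlying flow, (B) has been settled for the multidimensional Euler or MHD equations.

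We answer both questions for \eqref{mhd} under one geometric hypothesis: the magnetic field crosses the layers wherever the medium is rough.

\subsection{Reformulation in material coordinates}

Let $\eta(t,y)$ be the flow of $u$, starting from an orientation preserving change of variables $\eta_0$ with $\eta_0-y$ periodic. The layers are the images of the planes $y_3=\mathrm{const}$, so they need not be nearly flat. Put $(v,p,H)=(u,P,B)\circ\eta$ and
\[
q=p+\tfrac12|H|^2,\quad J=\det\nabla\eta,\quad
N^1=\p_2\eta\times\p_3\eta,\quad N^2=\p_3\eta\times\p_1\eta,\quad N^3=\p_1\eta\times\p_2\eta .
\]
Repeated indices $j,k$ are summed over $1,2,3$, and a repeated index $a$ over $1,2$. Recall that
\begin{equation}\label{piola}
N^j\cdot\p_k\eta=J\delta^j_k,\qquad \p_jN^j=0 .
\end{equation}
The quantities $\mu=J\,\rho\circ\eta$, $S_0=S\circ\eta$ and $\beta_j=N^j\cdot H$ do not depend on time, and $\dv\beta=0$. With $\p_\beta=\beta_j\p_j$ and $\V(y,p)=\mu(y)\tau(p,S_0(y))$, system \eqref{mhd} becomes
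\begin{equation}\label{lag}
J=\V(y,p),\qquad \p_\beta\eta=JH,\qquad
\mathbb P(U):=\mu\,\p_t^2\eta+N^j\p_jq-\p_\beta H=0
\end{equation}
for the unknown $U=(\eta-y,v,q,H)$, where $v=\p_t\eta$.

Fix once and for all a function $\omega\in C^\infty(\T^3)$. Roughness will be allowed on the set $\{\omega=0\}$. The choice $\omega\equiv0$ is permitted and already contains the main difficulty. Let
\[
Z_0=\p_t,\qquad Z_1=\p_1,\qquad Z_2=\p_2,\qquad Z_3=\omega\,\p_3 ,
\]
and let $Z^\alpha$ denote a product of $|\alpha|$ of these fields, in any order. They commute with $\p_t$, and by induction
\begin{equation}\label{comm}
[\p_j,Z^\alpha]=\sum_{|\gamma|<|\alpha|}c_{j\alpha\gamma}(y)\,Z^\gamma\p_3,\qquad c_{j\alpha\gamma}\in C^\infty(\T^3).
\end{equation}
We use the following norms at a fixed time. They include time derivatives:
\[
\|w(t)\|_m=\sum_{|\alpha|\le m}\|Z^\alpha w(t)\|_{L^2(\T^3)},\qquad
|w(t)|_m=\sum_{|\alpha|\le m}\|Z^\alpha w(t)\|_{L^\infty(\T^3)} .
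\]
For a compact interval $I$ set
\[
\X^0(I)=\{w:\ Z^\alpha w\in L^\infty(I\times\T^3)\ \text{for all }\alpha\},\qquad
\X^1(I)=\{w:\ w,\p_3w\in\X^0(I)\},
\]
and write $\X^0,\X^1$ for the corresponding spaces of functions of $y$ alone. These are Fr\'echet algebras, stable under the $Z_i$ and under composition with smooth functions. Elements of $\X^1(I)$ are Lipschitz. By the Arzel\`a--Ascoli theorem, bounded subsets of $\X^1(I)$ are relatively compact in $\X^0(I)$.

\begin{definition}\label{medium}
A \emph{medium} is a triple $\M=(\mu,\V,\beta)$ with $\mu,\beta\in\X^0$, $\V\in C^\infty((0,\infty);\X^0)$ and $\dv\beta=0$, such that $\mu$, $\V$ and $-\p_p\V$ have positive lower bounds, locally uniformly in $p$, and
\begin{equation}\label{trans}
|\beta_3|+|\omega|\ge\kappa>0 .
\end{equation}
A family of media is \emph{bounded} if each of these seminorms and lower bounds is uniform over the family.
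\end{definition}

Condition \eqref{trans} is the transversality hypothesis. Since $\p_3\beta_3=-\p_a\beta_a$, we always have $\beta_3\in\X^1$. In contrast, $\mu$ and $\V$ may depend on $y_3$ in an arbitrary measurable way inside $\{\omega=0\}$.

\begin{definition}
A \emph{state} on $I$ is a function $U=(\eta-y,v,q,H)\in\X^1(I)$ with $v=\p_t\eta$ and $\inf p>0$, where $p=q-\frac12|H|^2$. A \emph{stratified solution} is a state that satisfies \eqref{lag} almost everywhere.
\end{definition}

We check in Appendix \ref{app} that a stratified solution gives an energy conserving weak solution of \eqref{mhd}, with $u,P,B$ Lipschitz and $\rho,S$ bounded.

\subsection{Main results and discussion}

Initial data are called compatible if the time derivatives of $U$ at $t=0$, computed from the equations, all belong to $\X^1$ (Definition \ref{compat}). This condition is necessary for the existence of a stratified solution. For piecewise smooth data it is the usual requirement that these derivatives have no jumps. Put
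\[
\Lambda(t)=|U(t)|_4+\|1/p(t)\|_{L^\infty}+\|1/J(t)\|_{L^\infty}.
\]

\begin{theorem}\label{t1}
For every medium and all compatible initial data, system \eqref{lag} has a unique stratified solution on some interval $[-T,T]$. When the medium ranges over a bounded family, $T>0$ depends only on an upper bound for $\Lambda(0)+\|U(0)\|_7$. For each $m\ge7$, the quantity
\[
\sup_{|t|\le T}\bigl(\|U(t)\|_m+\|\p_3U(t)\|_{m-1}\bigr)
\]
is then bounded in terms of $\Lambda(0)+\|U(0)\|_m$. The solution can be continued as long as $\Lambda(t)$ stays bounded.
\end{theorem}

To measure weak convergence, write $w\in\X^0$ as
\begin{equation}\label{split}
w=w^{(0)}+\p_3w^{(1)},\qquad w^{(0)}=\int_0^1w\,dy_3,\qquad w^{(1)}=\int_0^{y_3}(w-w^{(0)})\,dy_3' ,
\end{equation}
and put $[w]_k=|w^{(0)}|_k+|w^{(1)}|_k$.

Let $\bar U$ be a stratified solution on $[0,T]$ for a medium $\bar\M=(\bar\mu,\bar\V,\beta)$. Here $T$ need not be small. Let $\M^\eps=(\mu^\eps,\V^\eps,\beta)$ be a bounded family of media such that, as $\eps\to0$,
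\begin{equation}\label{weak}
\mu^\eps\rightharpoonup\bar\mu,\qquad \V^\eps(\cdot,p)\rightharpoonup\bar\V(\cdot,p)\quad\text{for every }p>0,\qquad\text{weakly-$*$ in }L^\infty(\T^3).
\end{equation}
Fix a compact interval $\Pi\subset(0,\infty)$ whose interior contains the range of $\bar p$, and set
\[
d^\eps_k=[\mu^\eps-\bar\mu]_k+\max_{l\le k}\,\sup_{p\in\Pi}\,[\p_p^l(\V^\eps-\bar\V)(\cdot,p)]_k .
\]
The maps $w\mapsto w^{(0)},w^{(1)}$ are bounded from $\X^0$ to $\X^1$. Hence $d_k^\eps\to0$ for every $k$, by the Arzel\`a--Ascoli theorem in the variables $(y,p)$.

\begin{theorem}\label{t2}
In this situation the following hold, with constants independent of $\eps$.
\begin{itemize}
\item[\rm(i)] For small $\eps$ there are stratified solutions $U^\eps$ for $\M^\eps$ on the whole interval $[0,T]$, bounded in $\X^1([0,T])$, such that for every $k\ge0$
\[
\sup_{0\le t\le T}|U^\eps(t)-\bar U(t)|_k\le C_k\,d^\eps_{k+6}.
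\]
\item[\rm(ii)] Take any compatible data for $\M^\eps$ such that $\|U^\eps(0)\|_m$ is bounded for each $m$ and $|U^\eps(0)-\bar U(0)|_6\to0$. For small $\eps$ the solutions exist on $[0,T]$, are bounded in $\X^1([0,T])$, and satisfy
\[
\sup_{0\le t\le T}|U^\eps(t)-\bar U(t)|_k\le C_k\bigl(\|U^\eps(0)-\bar U(0)\|_{k+2}+d^\eps_{k+6}\bigr).
\]
Any two such families satisfy $\|(U_1^\eps-U_2^\eps)(t)\|_m\le C_m\|(U_1^\eps-U_2^\eps)(0)\|_m$ on $[0,T]$, for every $m\ge1$.
\end{itemize}
\end{theorem}

The theorem assumes neither periodicity nor separation of scales. We state two periodic cases in Eulerian terms. In both, $(\bar\rho,\bar u,\bar B,\bar S)$ is a $C^\infty$ solution of \eqref{mhd} on $[0,T]\times\T^3$ with pressure $\bar P$. Its flow $\bar\eta$ starts from any smooth $\eta_0$ as above, and $\bar Y=\bar\eta^{-1}$. The phase is $\varphi=\bar Y_3$, so that $\beta_3\ne0$ means $\bar B\cdot\nabla\varphi\ne0$. We take $1/\eps\in\mathbb N$, and $O(\eps)$ refers to $L^\infty([0,T]\times\T^3)$.

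\begin{corollary}[Large amplitude entropy waves]\label{c1}
Let $P=\rho^\gamma e^S$. Let $\Theta(y,\theta)$ be $1$-periodic in $\theta$ with mean $1$, with $\inf\Theta>0$ and $\p_y^\alpha\Theta\in L^\infty$ for all $\alpha$. Assume that $\Theta=1$ for $y$ outside a compact subset of $\{\beta_3\ne0\}$. For small $\eps$, system \eqref{mhd} has solutions on $[0,T]$ with $u^\eps,P^\eps,B^\eps$ uniformly Lipschitz and
\begin{gather*}
(u^\eps,P^\eps,B^\eps,Y^\eps)=(\bar u,\bar P,\bar B,\bar Y)+O(\eps),\\
\rho^\eps=\bar\rho\;\Theta(Y^\eps,Y_3^\eps/\eps)+O(\eps),\qquad
S^\eps=\bar S-\gamma\log\Theta(Y^\eps,Y_3^\eps/\eps)+O(\eps),
\end{gather*}
where $Y^\eps$ is the inverse flow. They are stable in the sense of Theorem \ref{t2}{\rm(ii)}, and they are smooth if $\Theta$ is smooth.
\end{corollary}

Now take two gases with laws $\tau_1,\tau_2$, and consider \eqref{mhd} with $S=(S_1,S_2,\lambda_1)$ and
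\begin{equation}\label{kap}
1/\rho=\lambda_1\tau_1(P,S_1)+\lambda_2\tau_2(P,S_2),\qquad \lambda_1+\lambda_2=1 .
\end{equation}
For smooth solutions this is the model of Kapila et al.\ \cite{K}, with a magnetic field added. The volume fractions are $\alpha_i=\rho\lambda_i\tau_i$. Differentiating \eqref{kap} in $P$ gives Wood's formula $1/(\rho c^2)=\sum_i\alpha_i/(\rho_ic_i^2)$ for the sound speed.

\begin{corollary}[Derivation of the Kapila model]\label{c2}
Let the smooth solution obey \eqref{kap}, with $0<\bar\lambda_1<1$ and $\beta_3\ne0$ everywhere. For small $\eps$ there are piecewise smooth solutions of \eqref{mhd} on $[0,T]$, made of $2/\eps$ alternating layers of the two pure gases separated by contact discontinuities, such that
\[
(u^\eps,P^\eps,B^\eps)=(\bar u,\bar P,\bar B)+O(\eps).
\]
The indicator function of the region filled by gas $i$ converges weakly-$*$ to $\bar\alpha_i$.
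\end{corollary}

\begin{remark}
Transversality cannot be dropped. Suppose that $\beta_3=0$ on an open set. There, the scalar product of $\mathbb P(U)=0$ with $\p_1\eta$ reads
\[
\mu\,\p_tv\cdot\p_1\eta+\V(y,p)\,\p_1q-\beta_a\p_aH\cdot\p_1\eta=0,
\]
and there is a similar identity for $\p_2\eta$. Corollary \ref{c1} corresponds to $\mu^\eps=\bar\mu\,\Theta(y,y_3/\eps)$ and $\V^\eps=\bar\V$. Convergence of $U^\eps$ in $|\cdot|_1$ would therefore force $(\Theta(y,y_3/\eps)-1)\,\p_t\bar v\cdot\p_a\bar\eta\to0$ uniformly. So the acceleration of the underlying flow would have to be normal to the layers wherever $\Theta$ oscillates.
\end{remark}

The closest results for MHD concern a single interface. Morando, Trakhinin and Trebeschi \cite{MTT} constructed two-dimensional contact discontinuities under a Rayleigh--Taylor sign condition, and Trakhinin and Wang \cite{TW} treated surface tension. Wang and Xin \cite{WX} removed the sign condition in two and three dimensions. The papers \cite{MTT,WX} work with piecewise Sobolev norms, which are unbounded in the oscillatory regime (B). They also assume one polytropic law on both sides, so that the normal derivative of the velocity has no jump. Theorem \ref{t1} does not need this property and covers contacts between different gases. On the other hand, we assume $C^\infty$ regularity along the layers, whereas finite regularity suffices in \cite{MTT,WX}. For derivations of two-phase models from \emph{viscous} flows, see \cite{BBGL,BZ} and the references given there.

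Several of our ingredients are known. Normal derivatives are recovered from transversality and the divergence constraint, as in \cite{YM,MTT}. The use of $\p_\beta\eta=JH$ to gain normal regularity of the flow map is due to \cite{WX}. The separation of Lipschitz quantities from rough ones is the standard device for laminates \cite{Ta}.

The new point is the linear estimate of Section \ref{s2}. Alinhac's good unknowns \cite{Al} contain the full gradient of the basic state. Here that gradient is only bounded across the layers, so these unknowns cannot be differentiated in $y_3$. Instead, we expand the displacement in the frame $(\p_1\eta,\p_2\eta,H)$, which is Lipschitz although $\nabla\eta$ is not. In this frame the good unknown of the pressure is differentiated only along the layers. We do not treat incompatible data, or rough layers that are somewhere tangent to the field.

Section \ref{s3} contains the nonlinear tame and stability estimates. Theorem \ref{t1} is proved in Section \ref{s4}, and Theorem \ref{t2} and its corollaries in Section \ref{s5}.

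\section{Linearized problem associated to (\ref{lag})}\label{s2}

\subsection{The basic state}

Our constructions require source terms. Given a medium and $f,g\in\X^0(I)$, with $I=[t_0,t_1]$, consider
\begin{equation}\label{F}
J=\V(y,p)+g,\qquad \p_\beta\eta=(\V(y,p)+g)H,\qquad \mathbb P(U)=f .
\end{equation}
A \emph{solution} of \eqref{F} is a state that satisfies these equations and has $\inf J>0$. By \eqref{piola} and $\dv\beta=0$, every solution obeys
\begin{equation}\label{div}
N^j\cdot H=\beta_j,\qquad N^j\cdot\p_jH=0 .
\end{equation}
We write $\sigma=-\p_p\V(y,p)>0$. Cover the torus by the two zones
\[
\Omega_{\rm tr}=\{|\omega|<\kappa/2\},\qquad \Omega_{\rm sm}=\{|\omega|>\kappa/4\},
\]
and fix a smooth partition of unity $\psi,1-\psi$ subordinate to them. On $\Omega_{\rm tr}$ we have $|\beta_3|\ge\kappa/2$. On $\Omega_{\rm sm}$ we have $\p_3=\omega^{-1}Z_3$.

In this section $U$ is a solution of \eqref{F}, $r\in\X^1(I)$ is a scalar function, and
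\begin{equation}\label{basic}
|U|_2+|\nabla U|_2+|\nabla r|_1+\|1/p\|_{L^\infty}+\|1/J\|_{L^\infty}\le A\qquad\text{on }I .
\end{equation}

\subsection{The linearized equations}

For a periodic vector field $\zeta$ put $\dot N^j(\zeta)=\frac{d}{ds}N^j(\eta+s\zeta)|_{s=0}$. We study the system
\begin{equation}\label{L}
\left\{
\begin{aligned}
N^j\cdot\p_j\zeta+\sigma(\dot q-H\cdot\dot H)&=G_1,\\
\p_\beta\zeta+\sigma(\dot q-H\cdot\dot H)H-J\dot H&=G_2,\\
\mu\,\p_t^2\zeta+N^j\p_j\dot q+\dot N^j(\zeta)\,\p_jr-\p_\beta\dot H&=F
\end{aligned}\right.
\end{equation}
for $\dot U=(\zeta,\p_t\zeta,\dot q,\dot H)$, and we write $G=(G_1,G_2)$. For $r=q$ this is the linearization of \eqref{F} at $U$.

\begin{theorem}\label{tL}
Under assumption \eqref{basic}, every solution $\dot U\in\X^1(I)$ of \eqref{L} satisfies
\begin{equation}\label{Lest}
\|(\dot U,G)(t)\|_0^2\le Ce^{C(t-t_0)}\Bigl(\|(\dot U,G)(t_0)\|_0^2+\int_{t_0}^t\|(F,\p_tG)(s)\|_0^2\,ds\Bigr).
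\end{equation}
For media in a bounded family, $C$ depends only on $A$.
\end{theorem}

\subsection{Energy estimate in the transversal zone}

Assume first that $\dot U$ is supported in $I\times\Omega_{\rm tr}$. Let $E$ be the matrix with columns $\p_1\eta,\p_2\eta,H$. By \eqref{div}, $\det E=\beta_3$, so $E^{-1}$ is bounded on $\Omega_{\rm tr}$. Define $\xi\in\X^1(I)$ by $\zeta=E\xi$, and put
\[
\nabla'=(\p_1,\p_2,0),\qquad \mathcal D\xi=(\nabla'\cdot\xi,\ \p_\beta\xi)\in\mathbb R\times\mathbb R^3 .
\]
From \eqref{piola} and \eqref{div} we get
\begin{equation}\label{D}
D:=E^{\sf T}N^j\p_j=(J\p_1,J\p_2,\p_\beta),\qquad
\dot J:=N^j\cdot\p_j\zeta=\p_j(N^j\cdot E\xi)=\p_a(J\xi_a)+\p_\beta\xi_3 .
\end{equation}

\emph{The first two equations.} Define linear maps on $\mathbb R\times\mathbb R^3$ by
\[
\mathcal A(s,h)=\bigl(\sigma(s+H\cdot h),\ \sigma(s+H\cdot h)H+Jh\bigr),\qquad
\Gamma(s,h)=(Js+h_3,\ Eh).
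\]
The map $\mathcal A$ is symmetric, with quadratic form $\sigma(s+H\cdot h)^2+J|h|^2$, so it is uniformly positive definite. The map $\Gamma$ has determinant $J\beta_3$, so its inverse is bounded. By \eqref{D}, the first two equations of \eqref{L} say that
\begin{equation}\label{const}
\mathcal A(-\dot q,\dot H)+G=(\dot J,\p_\beta\zeta)=\Gamma\mathcal D\xi+\Gamma_0\xi,\qquad
\Gamma_0\xi:=\bigl(\xi_a\p_aJ,\ (\p_\beta E)\xi\bigr).
\end{equation}
Let $\mathcal O$ stand for any term bounded pointwise by $C(|\xi|+|\p_t\xi|+|\mathcal D\xi|+|G|+|F|)$. By \eqref{const}, the quantities $\dot q$, $\dot H$, $\dot J$ and $\p_\beta\zeta$ are all $\mathcal O$.

\emph{The momentum equation.} Linearizing the first identity in \eqref{piola} gives
\begin{equation}\label{dN}
\p_k\eta\cdot\dot N^j(\zeta)\,\p_jr=\dot J\,\p_kr-\p_k\zeta\cdot N^j\p_jr .
\end{equation}
For $k=a\in\{1,2\}$ the right-hand side equals
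\[
-\p_a\xi\cdot Dr+\mathcal O=-\p_a(\xi\cdot Dr)+\mathcal O,
\]
because the \emph{tangential} derivatives of $Dr$ are bounded. Multiplying \eqref{dN} by $\beta_k/J$ and summing over $k$, we find
\[
H\cdot\dot N^j(\zeta)\,\p_jr=J^{-1}\bigl(\dot J\,\p_\beta r-\p_\beta\zeta\cdot N^j\p_jr\bigr)=\mathcal O .
\]
Thus $E^{\sf T}\dot N^j(\zeta)\p_jr=-\nabla'(\xi\cdot Dr)+\mathcal O$. With $M=\mu E^{\sf T}E$ and $e_3=(0,0,1)$, the remaining terms are
\begin{gather*}
E^{\sf T}\mu\,\p_t^2\zeta=M\p_t^2\xi+\mathcal O,\qquad
E^{\sf T}\p_\beta\dot H=\p_\beta(E^{\sf T}\dot H)+\mathcal O,\\
E^{\sf T}N^j\p_j\dot q=\nabla'(J\dot q)+e_3\,\p_\beta\dot q+\mathcal O .
\end{gather*}
Hence the third equation of \eqref{L}, multiplied by $E^{\sf T}$, becomes
\begin{equation}\label{wave}
M\p_t^2\xi=\nabla'Q+\p_\beta\Sigma+\mathcal O,\qquad
Q=-J\dot q+\xi\cdot Dr,\qquad \Sigma=E^{\sf T}\dot H-\dot q\,e_3 .
\end{equation}
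Here $\Sigma\in\X^1(I)$. The function $Q$ lies only in $\X^0(I)$, but it is not differentiated in $y_3$.

Since $\Gamma^{\sf T}(s,h)=(Js,\ se_3+E^{\sf T}h)$, we have $(Q,\Sigma)=\Gamma^{\sf T}(-\dot q,\dot H)+(\xi\cdot Dr,0)$. Inserting \eqref{const} gives
\[
(Q,\Sigma)=K\mathcal D\xi+R,\qquad K=\Gamma^{\sf T}\mathcal A^{-1}\Gamma,\qquad
R=\Gamma^{\sf T}\mathcal A^{-1}(\Gamma_0\xi-G)+(\xi\cdot Dr,0).
\]
The matrices $M$ and $K$ are symmetric and uniformly positive definite. By \eqref{basic}, they and their time derivatives are bounded, and
\[
|R|\le C(|\xi|+|G|),\qquad |\p_tR|\le C(|\xi|+|\p_t\xi|+|G|+|\p_tG|).
\]

\emph{The energy.} Multiply \eqref{wave} by $\p_t\xi$ and integrate by parts. As $\dv\beta=0$ and $\mathcal D$ commutes with $\p_t$, we obtain
\begin{multline*}
\frac{d}{dt}\int\Bigl(\tfrac12M\p_t\xi\cdot\p_t\xi+\tfrac12K\mathcal D\xi\cdot\mathcal D\xi+R\cdot\mathcal D\xi\Bigr)dy\\
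=\int\Bigl(\tfrac12(\p_tM)\p_t\xi\cdot\p_t\xi+\tfrac12(\p_tK)\mathcal D\xi\cdot\mathcal D\xi+\p_tR\cdot\mathcal D\xi+\mathcal O\cdot\p_t\xi\Bigr)dy .
\end{multline*}
Let $\mathcal E$ be the integral on the left plus $C_0\int(|\xi|^2+|G|^2)\,dy$, with $C_0=C_0(A)$ large. Then $\mathcal E$ is equivalent to $\|(\xi,\p_t\xi,\mathcal D\xi,G)\|_0^2$. Using \eqref{const} once more, we conclude that
\begin{equation}\label{energy}
C^{-1}\|(\dot U,G)\|_0^2\le\mathcal E\le C\|(\dot U,G)\|_0^2,\qquad
\mathcal E'\le C\bigl(\mathcal E+\|(F,\p_tG)\|_0^2\bigr).
\end{equation}

\subsection{Proof of Theorem \ref{tL}}

Suppose next that $\dot U$ is supported in $I\times\Omega_{\rm sm}$. There the norms in \eqref{basic} control derivatives in all directions, and we take $E=\nabla\eta$. In this frame $D=J\nabla$ and $\dot J=\dv(J\xi)$. We set
\[
\mathcal D\xi=(\dv\xi,\p_\beta\xi),\qquad \Gamma(s,h)=(Js,Eh),\qquad \Gamma_0\xi=\bigl(\xi\cdot\nabla J,(\p_\beta E)\xi\bigr).
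\]
The right-hand side of \eqref{dN} now equals $-\p_k(\xi\cdot Dr)+\mathcal O$ for all three values of $k$. So \eqref{wave} holds with $\nabla$ in place of $\nabla'$ and with $\Sigma=E^{\sf T}\dot H$. Again $(Q,\Sigma)=\Gamma^{\sf T}(-\dot q,\dot H)+(\xi\cdot Dr,0)$, and the same computation gives \eqref{energy}.

In general, $\psi\dot U$ solves \eqref{L} with right-hand sides
\[
G^\psi=\psi G+\bigl((N^j\cdot\zeta)\p_j\psi,\ \zeta\,\p_\beta\psi\bigr),\qquad F^\psi=\psi F+O(|\dot U|),
\]
and $|\p_tG^\psi|\le|\p_tG|+C|\dot U|$. The same holds for $1-\psi$, and $G^\psi+G^{1-\psi}=G$. The sum of the two energies therefore satisfies \eqref{energy}. Gronwall's lemma gives \eqref{Lest}. \qed

\section{Tame estimate and stability}\label{s3}

\subsection{A priori estimates for problem (\ref{F})}

In this section the medium ranges over a bounded family, and $(f,g)$ over a bounded subset of $\X^0(I)$. All constants are uniform over these sets.

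\begin{theorem}\label{tT}
Let $m\ge7$ and $k=\lfloor m/2\rfloor+1$. Let $U$ be a solution of \eqref{F} such that $|U|_k+\|1/p\|_{L^\infty}+\|1/J\|_{L^\infty}\le A$ on $I$. Then, with $C=C(m,A)$,
\begin{equation}\label{tame}
\|U(t)\|_m+\|\p_3U(t)\|_{m-1}+|U(t)|_{m-2}\le Ce^{C(t-t_0)}\bigl(1+\|U(t_0)\|_m\bigr).
\end{equation}
\end{theorem}

The \emph{residual} of a state $\tilde U$ measures its failure to satisfy \eqref{F} and the divergence constraint:
\begin{equation}\label{res}
\mathcal R=\Bigl(\tilde J-\V(y,\tilde p)-g,\ \ \p_\beta\tilde\eta-(\V(y,\tilde p)+g)\tilde H,\ \ \mathbb P(\tilde U)-f,\ \ \tilde N^j\cdot\p_j\tilde H\Bigr).
\end{equation}

\begin{theorem}\label{tS}
Let $U$ be a solution of \eqref{F}, let $\tilde U$ be a state with residual $\mathcal R$, and put $\dot U=U-\tilde U$. For $m\ge1$ and $t\in I$,
\begin{equation}\label{stab}
\|\dot U(t)\|_m+\|\p_3\dot U(t)\|_{m-1}\le C_m\Bigl(\|\dot U(t_0)\|_m+\sup_I|\mathcal R|_{m+1}\Bigr).
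\end{equation}
The constant is uniform when $U,\tilde U$ are bounded in $\X^1(I)$, the functions $p,\tilde p,J$ are bounded away from zero, and the length of $I$ is bounded.
\end{theorem}

\subsection{Estimation of normal derivatives}

We shall use the embedding
\begin{equation}\label{emb}
|w|_{m-2}\le C\bigl(\|w\|_m+\|\p_3w\|_{m-1}\bigr),\qquad m\ge2 .
\end{equation}
By \eqref{comm} it suffices to prove it for $m=2$. The Fourier coefficients $w_n(y_3)$ of $w$ in $(y_1,y_2)$ satisfy $\sup|w_n|^2\le\|w_n\|_{L^2}^2+2\|w_n\|_{L^2}\|w_n'\|_{L^2}$. Hence $\sum_n\langle n\rangle^3\sup|w_n|^2\le C(\|w\|_2+\|\p_3w\|_1)^2$. The Cauchy--Schwarz inequality concludes, since $\sum_{n\in\mathbb Z^2}\langle n\rangle^{-3}<\infty$.

\begin{lemma}\label{lN}
Let $U$ solve \eqref{F}, with $|U|_k+\|1/p\|_{L^\infty}+\|1/J\|_{L^\infty}\le A$ for some $k\ge1$. Then
\[
|\p_3U|_{k-1}\le C(k,A),\qquad \|\p_3U\|_{m-1}\le C(k,A)(1+\|U\|_m)\quad\text{for }1\le m\le2k .
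\]
\end{lemma}

\begin{proof}
On $\Omega_{\rm sm}$ this follows from $\p_3=\omega^{-1}Z_3$. On $\Omega_{\rm tr}$, equations \eqref{F} and \eqref{div} give
\begin{equation}\label{normal}
\begin{aligned}
\beta_3\p_3\eta&=(\V+g)H-\beta_a\p_a\eta,\qquad
\beta_3\p_3v=\p_t\bigl((\V+g)H\bigr)-\beta_a\p_av,\\
\mathcal B(\p_3q,\p_3H)&=\bigl(f-\mu\p_tv-N^a\p_aq+\beta_a\p_aH,\ -N^a\cdot\p_aH\bigr),
\end{aligned}
\end{equation}
where
\begin{equation}\label{B}
\mathcal B(s,h)=(sN^3-\beta_3h,\ N^3\cdot h).
\end{equation}
The equation $\mathcal B(s,h)=(b,b')$ has the unique solution $s=(N^3\cdot b+\beta_3b')/|N^3|^2$, $h=(sN^3-b)/\beta_3$. The denominators are bounded away from zero, because $|N^3|\,|H|\ge|\beta_3|\ge\kappa/2$.

Substituting the first formula of \eqref{normal} into $N^1$ and $N^2$, we obtain $\p_3U=\Phi(t,y,U,ZU)$. On the range in question, all derivatives of $\Phi$ along the $Z_i$ and with respect to $(U,ZU)$ are bounded. So $Z^\alpha\p_3U$ is a sum of bounded coefficients times products of factors $Z^{\gamma_i}(U,ZU)$ with $\sum|\gamma_i|\le|\alpha|$. If $|\alpha|\le k-1$, all factors are bounded. If $|\alpha|\le m-1\le2k-1$, at most one factor has $|\gamma_i|\ge k$, and we estimate that factor in $L^2$.
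\end{proof}

\begin{remark}\label{smooth}
Repeated differentiation of \eqref{normal} in $y_3$ shows that a stratified solution is $C^\infty$ on any closed slab $s_1\le y_3\le s_2$ on which the medium is $C^\infty$.
\end{remark}

\subsection{Proof of the tame estimate (\ref{tame})}

Put $\mathbf w=(U,\p_tU,\nabla U)$. By Lemma \ref{lN},
\begin{equation}\label{w}
|\mathbf w|_{\lfloor m/2\rfloor}\le C,\qquad \|\mathbf w\|_{m-1}\le C(1+\|U\|_m).
\end{equation}
In particular, \eqref{basic} holds for $r=q$ with a constant depending on $A$.

Apply $Z^\alpha$ to \eqref{F}, where $1\le|\alpha|\le m$, and use the Leibniz rule and \eqref{comm}. We find that $\dot U=Z^\alpha U$ solves \eqref{L} with $r=q$. The right-hand sides $F,G$ are finite sums of terms
\begin{equation}\label{adm}
b(t,y,q,H)\prod_iZ^{\gamma_i}w_i,\qquad |\gamma_i|\le m-1,\qquad\sum_i|\gamma_i|\le m .
\end{equation}
Here the product may be empty, the $w_i$ are components of $\mathbf w$, and $b$ is bounded together with its derivatives in $(t,q,H)$.

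The first two equations of \eqref{F} involve only $\nabla\eta$, $q$ and $H$. So only these occur among the $w_i$ in $G$. Their time derivatives $\nabla v$, $\p_tq$ and $\p_tH$ are again components of $\mathbf w$. Therefore $\p_tG$ is also a sum of terms of the form \eqref{adm}, with bounded coefficients.

In \eqref{adm}, at most one index has $|\gamma_i|>\lfloor m/2\rfloor$. By \eqref{w},
\[
\|(F,G,\p_tG)\|_0\le C(1+\|U\|_m).
\]
Now sum \eqref{Lest} over $\alpha$, add the inequality $\|U(t)\|_0^2\le\|U(t_0)\|_0^2+C\int_{t_0}^t\|U\|_1^2\,ds$, and apply Gronwall's lemma. This bounds $\|U(t)\|_m$. Lemma \ref{lN} and \eqref{emb} bound the other two terms in \eqref{tame}. \qed

\begin{corollary}\label{cT}
Let $U$ be a solution of \eqref{F} on $I$.
\begin{itemize}
\item[\rm(a)] If $\Lambda\le A$ on $I$, then for every $m\ge7$ the left-hand side of \eqref{tame} and $|\p_3U|_{m-3}$ are bounded in terms of $m$, $A$, $t_1-t_0$ and $\|U(t_0)\|_m$.
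\item[\rm(b)] There is $T_0>0$, depending only on an upper bound for $\Lambda(t_0)+\|U(t_0)\|_7$, such that $\Lambda(t)\le\Lambda(t_0)+1$ for all $t\in I$ with $t-t_0\le T_0$.
\end{itemize}
\end{corollary}

\begin{proof}
For $m=7$ we have $k=4$, so Theorem \ref{tT} applies. For $m\ge8$ we have $\lfloor m/2\rfloor+1\le m-3$, so its hypothesis follows from its conclusion at level $m-1$. Together with Lemma \ref{lN}, this proves (a).

As long as $\Lambda\le\Lambda(t_0)+1$ and $t-t_0\le1$, part (a) bounds $|U|_5$. It thus bounds $|\p_tU|_4$, $\p_tp$ and $\p_tJ=\p_t(\V+g)$. Hence $\Lambda(t)\le\Lambda(t_0)+C(t-t_0)$, and (b) follows by continuity.
\end{proof}

\subsection{Proof of Theorem \ref{tS}}

Write $\dot U=(\zeta,\p_t\zeta,\dot q,\dot H)$ and $z=(\nabla\zeta,\dot q,\dot H)$. Let $\mathcal L(\cdots)$ denote a linear expression in its arguments, and $\mathcal Q(z)$ a quadratic form in $z$, with coefficients bounded in $\X^0(I)$.

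\emph{Normal derivatives.} On $\Omega_{\rm tr}$, the state $\tilde U$ satisfies \eqref{normal} up to components of $\mathcal R$ and $\p_t\mathcal R$. Subtract these equations from those for $U$. The first line expresses $\p_3\zeta$ and $\p_3\p_t\zeta$ as $\mathcal L(\dot U,Z\dot U,\mathcal R,\p_t\mathcal R)$. Since $N^j-\tilde N^j=\mathcal L(\nabla\zeta)$, the second line does the same for $\mathcal B(\p_3\dot q,\p_3\dot H)$, where $\mathcal B$ is the invertible map \eqref{B} built from $U$. On $\Omega_{\rm sm}$ we use $\p_3=\omega^{-1}Z_3$. Thus, everywhere,
\begin{equation}\label{dnormal}
(\p_t\dot U,\ \nabla\dot U,\ z,\ \p_tz)=\mathcal L(\dot U,Z\dot U,\mathcal R,\p_t\mathcal R).
\end{equation}

\emph{The equations for the difference.} We have $\tilde p=p-(\dot q-H\cdot\dot H)-\frac12|\dot H|^2$. Taylor's formula gives
\begin{gather*}
\V(y,\tilde p)=\V(y,p)+\sigma(\dot q-H\cdot\dot H)+\mathcal Q(z),\qquad
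J-\tilde J=N^j\cdot\p_j\zeta+\mathcal Q(z),\\
N^j\p_jq-\tilde N^j\p_j\tilde q=N^j\p_j\dot q+\dot N^j(\zeta)\,\p_j\tilde q+\mathcal Q(z).
\end{gather*}
So $\dot U$ solves \eqref{L} with $r=\tilde q$ and right-hand sides of the form $\mathcal Q(z)+\mathcal L(\mathcal R)$.

For $|\alpha|\le m$, the function $Z^\alpha\dot U$ solves the same system with right-hand sides $F_\alpha,G_\alpha$. These consist of $Z^\alpha(\mathcal Q(z)+\mathcal L(\mathcal R))$ and commutators. The commutators in $G_\alpha$ have the form $\mathcal L(Z^\gamma z)$, and those in $F_\alpha$ have the form $\mathcal L(Z^\gamma\p_t\dot U,Z^\gamma\nabla\dot U)$, with $|\gamma|\le m-1$.

The terms of $Z^\alpha\mathcal Q(z)$ and $\p_tZ^\alpha\mathcal Q(z)$ are bounded multiples of $Z^\gamma z\,Z^{\gamma'}z'$, where $z'\in\{z,\p_tz\}$ and $|\gamma|+|\gamma'|\le m$. As $m\ge1$, one of the two indices has length at most $m-1$. We keep that factor, and bound the other in $L^\infty$ by the assumed bounds on $U$ and $\tilde U$. Now \eqref{dnormal} yields
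\[
\|(F_\alpha,G_\alpha,\p_tG_\alpha)\|_0\le C\bigl(\|\dot U\|_m+|\mathcal R|_{m+1}\bigr).
\]
Theorem \ref{tL} and Gronwall's lemma give the bound for $\|\dot U\|_m$. The bound for $\|\p_3\dot U\|_{m-1}$ then follows from \eqref{dnormal}. \qed

\section{Compatibility conditions and smooth approximation}\label{s4}

\subsection{The compatibility conditions}

If the first two equations of \eqref{F} hold at $t=t_0$, then \eqref{F} is equivalent to
\begin{equation}\label{evol}
\begin{aligned}
\p_t\eta&=v, & \mu\,\p_tv&=f-N^j\p_jq+\p_\beta H,\\
\sigma\,\p_tp&=\p_tg-N^j\cdot\p_jv,\qquad & J\,\p_tH&=\p_\beta v-(N^j\cdot\p_jv)H .
\end{aligned}
\end{equation}
Let $U_l$ stand for $\p_t^lU(t_0)$. If $U_0,\dots,U_l\in\X^1$, then formal application of $\p_t^l$ to \eqref{evol} defines $U_{l+1}\in\X^0$.

\begin{definition}\label{compat}
Data $U_0\in\X^1$ are \emph{compatible} at $t_0$ if $\inf p>0$ and $\inf J>0$, the first two equations of \eqref{F} hold at $t_0$, and $U_l\in\X^1$ for all $l$. The norms $\|U(t_0)\|_m$ and $|U(t_0)|_m$ of such data are computed from the $U_l$.
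\end{definition}

\begin{proposition}\label{pE}
Let $f,g\in\X^0([t_0,t_1])$. For compatible data, problem \eqref{F} has a unique maximal solution. Either it is defined on $[t_0,t_1]$, or it is defined on an interval $[t_0,t^*)$ on which $\Lambda$ is unbounded.
\end{proposition}

We prove this by smoothing the medium. The smoothing has to keep $H=\p_\beta\eta/J$ uniformly Lipschitz, although the numerator and the denominator are both rough.

\subsection{Smoothing across the layers}

Let $\phi\in C_c^\infty(-1,1)$ be nonnegative with integral one. For $0<\delta\le1$ put
\[
w^\delta(t,y)=\int\phi(s)\,w(t,y-\delta se_3)\,ds .
\]
If $w\in\X^0(I)$, then $w^\delta$ is $C^\infty$ and converges weakly-$*$ to $w$ as $\delta\to0$.

Call a family $w_\delta$ \emph{tempered} if $w_\delta$ and $\delta\p_3w_\delta$ are bounded in $\X^0(I)$. Write $w_\delta\equiv w_\delta'$ if $(w_\delta-w'_\delta)/\delta$ is tempered. In that case $w_\delta-w_\delta'$ is bounded in $\X^1(I)$ and tends to zero in $\X^0(I)$. Products of tempered families are tempered, and so is the reciprocal of a tempered family that is bounded away from zero. Multiplication by a tempered family preserves $\equiv$.

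\begin{lemma}\label{lM}
If $w\in\X^0(I)$ and $b\in\X^1(I)$, then $w^\delta$ is tempered and $(bw)^\delta\equiv b\,w^\delta\equiv b^\delta w^\delta$.
\end{lemma}

\begin{proof}
This is a version of Friedrichs' lemma. Let $\varrho(y,s,\delta)$ be smooth on $\T^3\times\mathbb R\times[0,1]$ and supported in $|s|\le1$. Put
\[
\mathcal K_\varrho w=\int\varrho(y,s,\delta)\,w(t,y-\delta se_3)\,ds,\qquad
\mathcal C_\varrho(b,w)=\mathcal K_\varrho(bw)-b\,\mathcal K_\varrho w .
\]
Then $\|\mathcal K_\varrho w\|_{L^\infty}\le C\|w\|_{L^\infty}$ and $\|\mathcal C_\varrho(b,w)\|_{L^\infty}\le C\delta\|\p_3b\|_{L^\infty}\|w\|_{L^\infty}$. Integration by parts in $s$ gives
\[
Z_i\mathcal K_\varrho=\mathcal K_\varrho Z_i+\mathcal K_{\varrho_i},\qquad \delta\p_3\mathcal K_\varrho=\mathcal K_{\varrho_*} .
\]
Here $\varrho_i=Z_i\varrho$ for $i\le2$, and
\[
\varrho_3=Z_3\varrho+\p_s\Bigl(\varrho\,\frac{\omega(y)-\omega(y-\delta se_3)}{\delta}\Bigr),\qquad \varrho_*=\delta\p_3\varrho+\p_s\varrho .
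\]
All of these are kernels of the same class. Consequently
\begin{align*}
Z_i\,\mathcal C_\varrho(b,w)&=\mathcal C_\varrho(Z_ib,w)+\mathcal C_\varrho(b,Z_iw)+\mathcal C_{\varrho_i}(b,w),\\
\p_3\,\mathcal C_\varrho(b,w)&=\delta^{-1}\mathcal C_{\varrho_*}(b,w)-\p_3b\,\mathcal K_\varrho w .
\end{align*}
By induction on the number of derivatives, $\mathcal K_\varrho w$ and $\delta^{-1}\mathcal C_\varrho(b,w)$ are tempered. Take $\varrho=\phi$. The case $w=1$ gives $b^\delta\equiv b$, which implies the last relation.
\end{proof}

\begin{lemma}\label{lW}
Let $\M^\delta=(\mu^\delta,\V^\delta,\beta^\delta)$, where $\V$ is smoothed at fixed $p$. For small $\delta$ these form a bounded family of smooth media. Let $U_\delta$ be states, bounded in $\X^1(I)$, that converge in $\X^0(I)$ to a state $U$ as $\delta\to0$. Then, weakly-$*$ in $L^\infty$,
\[
J_\delta\rightharpoonup J,\qquad \V^\delta(y,p_\delta)\rightharpoonup\V(y,p),\qquad
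\p_{\beta^\delta}\eta_\delta\rightharpoonup\p_\beta\eta,\qquad \mathbb P^\delta(U_\delta)\rightharpoonup\mathbb P(U),
\]
where $\mathbb P^\delta$ is the operator $\mathbb P$ for the medium $\M^\delta$.
\end{lemma}

\begin{proof}
Smoothing preserves $\dv\beta=0$ and the positive lower bounds, and $\beta_3^\delta\to\beta_3$ uniformly. With Lemma \ref{lM}, this gives the first assertion.

The factors $U_\delta$, $\p_tU_\delta$, $\p_aU_\delta$ and $\beta_3^\delta$ converge uniformly, while $\p_3U_\delta$, $\mu^\delta$ and $\beta_a^\delta$ converge weakly-$*$. Each monomial in $J$, $\p_\beta\eta$ and $\mathbb P(U)$ contains exactly one factor of the second kind, so it passes to the limit. Finally, $\V^\delta(\cdot,p)\rightharpoonup\V(\cdot,p)$ for constant $p$, and $\V^\delta$ is locally Lipschitz in $p$, uniformly in $\delta$. It remains to approximate the continuous function $p$ uniformly by step functions.
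\end{proof}

\subsection{Construction of the solution}

\begin{proof}[Proof of Proposition \ref{pE}]
Two solutions with the same data have the same time derivatives at $t_0$. Uniqueness therefore follows from Theorem \ref{tS}. To prove existence, let $t_0=0$.

\emph{Step 1: a formal solution.} By Borel's lemma in the Fr\'echet space $\X^1$, there is a state $U^*$ on a short interval $I^*=[0,T^*]$ with $\p_t^lU^*(0)=U_l$ for all $l$ and $\inf J^*>0$. The functions
\[
g^*=J^*-\V(y,p^*)-g,\qquad h^*=\p_\beta\eta^*-J^*H^*,\qquad f^*=\mathbb P(U^*)-f
\]
belong to $\X^0(I^*)$ and vanish to infinite order at $t=0$.

\emph{Step 2: smooth formal solutions.} Define a smooth state $U_\delta$ by
\[
\eta_\delta=y+(\eta^*-y)^\delta,\qquad q_\delta=(q^*)^\delta,\qquad
H_\delta=\frac{\p_{\beta^\delta}\eta_\delta-(h^*)^\delta}{J_\delta},\qquad J_\delta=\det\nabla\eta_\delta .
\]
In $J^*=(\p_1\eta^*\times\p_2\eta^*)\cdot\p_3\eta^*$ and in $\p_\beta\eta^*=\beta_a\p_a\eta^*+\beta_3\p_3\eta^*$, each term is the product of an element of $\X^1(I^*)$ and an element of $\X^0(I^*)$. So Lemma \ref{lM} gives
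\begin{equation}\label{Jd}
J_\delta\equiv(J^*)^\delta,\qquad
\p_{\beta^\delta}\eta_\delta-(h^*)^\delta\equiv(J^*H^*)^\delta\equiv J_\delta H^* .
\end{equation}
For small $\delta$, the family $J_\delta$ is therefore tempered and bounded away from zero, and $H_\delta\equiv H^*$. Hence $U_\delta$ is bounded in $\X^1(I^*)$ and tends to $U^*$ in $\X^0(I^*)$. Put
\[
f_\delta=\mathbb P^\delta(U_\delta)-(f^*)^\delta,\qquad g_\delta=J_\delta-\V^\delta(y,p_\delta)-(g^*)^\delta .
\]
These sources are smooth and bounded in $\X^0(I^*)$. By Lemma \ref{lW} they converge weakly-$*$ to $f$ and $g$. By construction, $U_\delta$ solves \eqref{F} for $(\M^\delta,f_\delta,g_\delta)$ to infinite order at $t=0$.

\emph{Step 3: smooth exact solutions.} We use the classical theorem for quasilinear symmetric hyperbolic systems on the torus with smooth coefficients \cite[Ch.~2]{Ma}, \cite[Ch.~16]{Tay}. It states that smooth data have a unique smooth local solution, which continues as long as it stays in a compact subset of the hyperbolicity region and its $C^1$ norm stays bounded.

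Apply it to the following system for $(Y-x,P,u,B)$, in which $D_t=\p_t+u\cdot\nabla_x$:
\begin{gather*}
D_tY=0,\qquad -\frac{\p_p\V^\delta}{\mathcal J}D_tP+\dv u=\frac{\p_tg_\delta}{\mathcal J},\qquad
D_tB+B\dv u-(B\cdot\nabla)u=0,\\
\frac{\mu^\delta}{\mathcal J}D_tu+\nabla\bigl(P+\tfrac12|B|^2\bigr)-(B\cdot\nabla)B=\frac{f_\delta}{\mathcal J}.
\end{gather*}
Here $\mathcal J=\V^\delta+g_\delta$, and all coefficients are evaluated at $(t,y,p)=(t,Y,P)$. The system is symmetric hyperbolic where $P>0$ and $\mathcal J>0$. The map $\eta_\delta(0)$ is a local diffeomorphism of $\T^3$ homotopic to the identity, hence a diffeomorphism. We take $Y(0)=\eta_\delta(0)^{-1}$ and $(P,u,B)(0)=(p_\delta,v_\delta,H_\delta)(0)\circ Y(0)$.

Let $\eta$ be the flow of $u$ starting from $\eta_\delta(0)$, so that $Y\circ\eta=y$. Along this flow, $\det\nabla\eta$ and $\mathcal J$ both solve $w'=w\dv u$. Likewise, $\p_{\beta^\delta}\eta$ and $\mathcal JB$ both solve $w'=(w\cdot\nabla)u$. Each pair agrees at $t=0$, and hence for all $t$. We thus obtain a smooth solution $\hat U_\delta$ of \eqref{F} for $(\M^\delta,f_\delta,g_\delta)$.

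By \eqref{evol}, $\hat U_\delta$ and $U_\delta$ have the same time derivatives at $t=0$. So all initial norms are bounded uniformly in $\delta$. Corollary \ref{cT} gives $T'>0$, independent of $\delta$, and uniform bounds for $\Lambda$ and for the $\X^1$ seminorms of $\hat U_\delta$, as long as the solution exists and $t\le T'$. These bound $(\nabla\eta)^{-1}$ and the Eulerian $C^1$ norm, and they keep $P$ and $\mathcal J$ away from zero. So $\hat U_\delta$ exists on $[0,T']$.

\emph{Step 4: limit and continuation.} A subsequence of $\hat U_\delta$ converges in $\X^0([0,T'])$ to a state $U$ with $U(0)=U_0$. By Lemma \ref{lW}, it satisfies \eqref{F} and $\inf J>0$.

Suppose that a solution exists on $[0,t^*)$ with $\Lambda$ bounded. By Corollary \ref{cT}(a) it extends to a solution on $[0,t^*]$, whose value at $t^*$ is compatible. If $t^*<t_1$, we solve again from $t^*$. The two pieces have the same time derivatives at $t^*$, so together they form a solution.
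\end{proof}

\subsection{Proof of Theorem \ref{t1}}

Apply Proposition \ref{pE} with $f=g=0$. Corollary \ref{cT}(b) gives the lower bound for the lifespan, and Corollary \ref{cT}(a) gives the estimates. Negative times are covered by the symmetry $(t,v)\mapsto(-t,-v)$. \qed

\section{Homogenization}\label{s5}

\subsection{Construction and estimate of the corrector}

The limit flow solves the equations of the oscillating medium with sources that are of size one but weakly small. The next lemma removes such sources.

\begin{lemma}\label{lC}
Let a fixed state $\bar U$ solve \eqref{F} on $I$, for a medium in a bounded family, with sources $f+f^\sharp$ and $g+g^\sharp$, where
\[
f^\sharp=f^0+\p_3f^1,\qquad g^\sharp=g^0+\p_3g^1 .
\]
Assume that $f,g,f^0,g^0$ are bounded in $\X^0(I)$, and that $f^1,g^1$ are bounded in $\X^1(I)$ and supported in $I\times\Omega_{\rm tr}$. Put $\nu_k=\sup_I|(f^0,f^1,g^0,g^1)|_k$.

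If $\nu_0$ is small, there is a state $\tilde U$, bounded in $\X^1(I)$ and with $\tilde p\ge\bar p/2$, such that
\[
|\tilde U-\bar U|_k\le C_k\nu_{k+1},\qquad |\mathcal R|_k\le C_k\nu_{k+2}\qquad\text{on }I .
\]
Here $\mathcal R$ is the residual \eqref{res} of $\tilde U$ for the sources $f,g$.
\end{lemma}

\begin{proof}
On $\Omega_{\rm tr}$ put $n^1=\p_2\bar\eta\times\bar H/\beta_3$ and $n^2=\bar H\times\p_1\bar\eta/\beta_3$. Let $\bar{\mathcal B}$ be the map \eqref{B} built from $\bar U$. Define $(\tilde\eta,\tilde q,\tilde H)=(\bar\eta+\eta^c,\bar q+q^c,\bar H+H^c)$, where the correctors vanish outside $\Omega_{\rm tr}$ and
\begin{equation}\label{corr}
\eta^c=-\frac{g^1}{\beta_3}\bar H,\qquad
\bar{\mathcal B}(q^c,H^c)=\bigl(-f^1+g^1n^a\p_a\bar q,\ \ g^1n^a\cdot\p_a\bar H\bigr).
\end{equation}
The correctors are linear in $(f^1,g^1)$, with coefficients that satisfy $\X^1$ bounds on $\Omega_{\rm tr}$. This proves all the assertions except the one about $\mathcal R$.

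Write $w\approx w'$ if $w-w'$ is a linear combination of $f^0$, $g^0$ and $Z^\gamma(f^1,g^1)$, $|\gamma|\le2$, with coefficients bounded in $\X^0(I)$. We must show that $\mathcal R\approx0$. We have
\[
\tilde U\approx\bar U,\qquad Z\tilde U\approx Z\bar U,\qquad \V(y,\tilde p)\approx\V(y,\bar p),\qquad
\p_3\tilde\eta\approx\p_3\bar\eta-g^\sharp\bar H/\beta_3 .
\]
Since $\bar N^3\cdot\bar H=\beta_3$, it follows that
\[
\tilde N^3\approx\bar N^3,\qquad \tilde N^a\approx\bar N^a-g^\sharp n^a,\qquad
\tilde J\approx\bar J-g^\sharp,\qquad \p_\beta\tilde\eta\approx(\bar J-g^\sharp)\bar H .
\]
As $\bar J-g^\sharp=\V(y,\bar p)+g$, the first two components of $\mathcal R$ are $\approx0$. For the other two we use $\mathbb P(\bar U)=f+f^\sharp$ and $\bar N^j\cdot\p_j\bar H=0$. This gives
\[
\bigl(\mathbb P(\tilde U)-f,\ \tilde N^j\cdot\p_j\tilde H\bigr)\approx
\bigl(f^\sharp-g^\sharp n^a\p_a\bar q,\ -g^\sharp n^a\cdot\p_a\bar H\bigr)+\bar{\mathcal B}(\p_3q^c,\p_3H^c).
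\]
Differentiating the second equation of \eqref{corr} in $y_3$ shows that the right-hand side is $\approx0$.
\end{proof}

\subsection{Proof of Theorem \ref{t2}}

To produce compatible data in (i), we switch the microstructure on gradually before $t=0$. By Theorem \ref{t1}, $\bar U$ extends to an interval $[t_0,T]$ with $t_0<0$, on which $\bar p$ still takes its values in $\Pi$. Choose a smooth function $\chi(t)\in[0,1]$ with $\chi=1$ near $t_0$ and $\chi=0$ for $t\ge0$. For (ii), take instead $t_0=0$ and $\chi=0$.

The state $\bar U$ solves \eqref{F} for the medium $\M^\eps$ with the sources
\[
\bar f=(\mu^\eps-\bar\mu)\,\p_t\bar v,\qquad \bar g=(\bar\V-\V^\eps)(y,\bar p),
\]
which are bounded in $\X^0([t_0,T])$. Let $U^\eps$ be the maximal solution of \eqref{F} for $\M^\eps$ with the sources $(f,g)=\chi(\bar f,\bar g)$. In case (ii) it starts from the given data. In case (i) it starts from $\bar U(t_0)$; these data are compatible, because $\bar U$ solves the same problem near $t_0$. In both cases $U^\eps$ solves \eqref{lag} for $t\ge0$.

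\emph{The sources are weakly small.} Modify \eqref{split} by writing
\[
w=\bigl\{w^{(0)}+\p_3\bigl((1-\psi)w^{(1)}\bigr)\bigr\}+\p_3\bigl(\psi w^{(1)}\bigr).
\]
Since $\p_3=\omega^{-1}Z_3$ on the support of $1-\psi$, the $|\cdot|_k$ norm of the term in braces is at most $C[w]_{k+1}$. In this way write $\mu^\eps-\bar\mu=m^0+\p_3m^1$ and, at fixed $p$, $\bar\V-\V^\eps=W^0+\p_3W^1$. Then $(f^\sharp,g^\sharp)=(1-\chi)(\bar f,\bar g)$ has the form required in Lemma \ref{lC}, with
\begin{align*}
f^1&=(1-\chi)\,m^1\p_t\bar v, & f^0&=(1-\chi)\bigl(m^0\p_t\bar v-m^1\p_3\p_t\bar v\bigr),\\
g^1&=(1-\chi)\,W^1(y,\bar p), & g^0&=(1-\chi)\bigl(W^0(y,\bar p)-\p_pW^1(y,\bar p)\,\p_3\bar p\bigr).
\end{align*}
Moreover, $\nu_k\le C_kd^\eps_{k+1}$. Let $\tilde U^\eps$ be the state that the lemma provides for small $\eps$.

\emph{Continuity argument.} Let $[t_0,t_1]\subset[t_0,T]$ be an interval on which $U^\eps$ exists and $|U^\eps-\bar U|_4\le r_0$. On this interval
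\[
J^\eps=\V^\eps(y,p^\eps)+\chi\bar g=(1-\chi)\V^\eps(y,\bar p)+\chi\bar\V(y,\bar p)+O(r_0).
\]
Fix $r_0>0$, independent of $\eps$, so small that $p^\eps$ and $J^\eps$ are bounded away from zero. Then $\Lambda$ is bounded. By Corollary \ref{cT}(a), $U^\eps$ is bounded in $\X^1([t_0,t_1])$, uniformly in $\eps$ and $t_1$.

Apply Theorem \ref{tS} to $U^\eps$ and $\tilde U^\eps$ with $m=k+2$. Together with \eqref{emb} and Lemma \ref{lC}, it gives on $[t_0,t_1]$
\begin{equation}\label{final}
|U^\eps-\bar U|_k\le C_k\bigl(\|(U^\eps-\bar U)(t_0)\|_{k+2}+\nu_{k+5}\bigr)
\le C_k'\bigl(\|(U^\eps-\bar U)(t_0)\|_{k+2}+d^\eps_{k+6}\bigr),
\end{equation}
with constants independent of $\eps$ and $t_1$. For $k=4$ the right-hand side tends to zero as $\eps\to0$. So for small $\eps$ the bound $r_0$, which holds strictly at $t_0$, improves to $r_0/2$. By continuity and Proposition \ref{pE}, $U^\eps$ exists on $[t_0,T]$ and satisfies \eqref{final} there.

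In case (i) the first term on the right of \eqref{final} vanishes. The last assertion of (ii) is Theorem \ref{tS} with $\mathcal R=0$. \qed

\subsection{Proof of Corollaries \ref{c1} and \ref{c2}}

Let $b(y,\theta)$ be $1$-periodic in $\theta$ with mean zero, and bounded together with all its $y$-derivatives. Assume that $b=0$ where $\omega(y)\ne0$. Put $w=b(y,y_3/\eps)$ and $b_1=\int_0^\theta b\,d\theta'$.

Since $\omega w=0$, and $\p_3\omega=0$ almost everywhere on $\{\omega=0\}$, we have $Z_3w=\p_3(\omega w)-w\p_3\omega=0$. The same holds for the tangential derivatives of $w$. So $w$ is bounded in $\X^0$. Furthermore,
\[
w=\eps\,\p_3\bigl(b_1(y,y_3/\eps)\bigr)-\eps\,(\p_{y_3}b_1)(y,y_3/\eps).
\]
Hence $w^{(0)}$, $w^{(1)}$ and their tangential derivatives are $O(\eps)$. As $Z_3w^{(1)}=-\omega w^{(0)}$, we conclude that
\begin{equation}\label{osc}
[w]_k\le C_k\eps\qquad\text{for all }k .
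\end{equation}

For Corollary \ref{c1}, choose $\omega$ vanishing on the given compact set, with $\{\omega=0\}\subset\{\beta_3\ne0\}$. Take
\[
\mu^\eps=\bar\mu\,\Theta(y,y_3/\eps),\qquad S_0^\eps=\bar S_0-\gamma\log\Theta(y,y_3/\eps).
\]
Then $\V^\eps=\mu^\eps e^{S_0^\eps/\gamma}p^{-1/\gamma}=\bar\V$.

For Corollary \ref{c2}, take $\omega=0$ and regard $\bar\lambda_i,\bar S_i$ as functions of $y$. Put gas $1$ where the fractional part of $y_3/\eps$ is less than $1/2$, and gas $2$ elsewhere. In gas $i$ set
\[
\mu^\eps=2\bar\mu\bar\lambda_i,\qquad \V^\eps=2\bar\mu\bar\lambda_i\,\tau_i(p,\bar S_i).
\]
By \eqref{kap}, the means of these functions over the fast variable are $\bar\mu$ and $\bar\V$.

In both cases the media form a bounded family, and $d_k^\eps\le C_k\eps$ by \eqref{osc}. So Theorem \ref{t2}(i) applies. The flows $\eta^\eps$ are uniformly bi-Lipschitz by Appendix \ref{app}, so the estimates carry over to Eulerian coordinates. For the density in Corollary \ref{c1} we use $\rho^\eps\circ\eta^\eps=\mu^\eps/\bar\V(y,p^\eps)$. The smoothness claims follow from Remark \ref{smooth}.

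Finally, in Corollary \ref{c2}, the integral of a continuous function $\Psi$ over the region filled by gas $i$ is
\[
\int_{\T^3}\mathbf 1_{\{\text{gas }i\}}\,2\bar\mu\bar\lambda_i\tau_i(p^\eps,\bar S_i)\,\Psi(\eta^\eps)\,dy
\ \longrightarrow\ \int_{\T^3}\bar\mu\bar\lambda_i\tau_i(\bar p,\bar S_i)\,\Psi(\bar\eta)\,dy=\int_{\T^3}\bar\alpha_i\Psi\,dx .
\]
This proves the weak convergence of the indicator functions. \qed

\appendix
\section{Return to Eulerian coordinates}\label{app}

Let $U$ be a stratified solution with $\V=\mu\,\tau(p,S_0)$ and $S_0$ bounded. As in \eqref{Jd}, the smooth maps $y+(\eta-y)^\delta$ have Jacobians bounded away from zero for small $\delta$. They are therefore diffeomorphisms of $\T^3$ with uniformly Lipschitz inverses. Letting $\delta\to0$, we see that $\eta(t,\cdot)$ is bi-Lipschitz, with constants controlled by $\|\nabla\eta\|_{L^\infty}$ and $\inf J$. Define
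\[
(\rho,u,P,B,S)=(\mu/J,v,p,H,S_0)\circ\eta^{-1}.
\]

Suppose that bounded functions $w$ and $\mathbf F$ satisfy $\p_tw+\p_j(N^j\cdot\mathbf F)=0$ in the sense of distributions. Test this equation with the Lipschitz function $\Psi(t,\eta(t,y))$, where $\Psi$ is a smooth test function, and use $N^j\p_j(\Psi\circ\eta)=J(\nabla\Psi)\circ\eta$. After a change of variables we obtain, in Eulerian coordinates,
\[
\p_t(w/J)+\dv(wu/J+\mathbf F)=0 .
\]
By \eqref{lag}, \eqref{piola} and \eqref{div}, this applies to the pairs
\[
(w,\mathbf F)=(\mu,0),\qquad(\mu S_0,0),\qquad(\mu v_i,\ qe_i-H_iH),\qquad(JH_i,\ -v_iH),\qquad(0,H),
\]
where $e_i$ are the coordinate vectors. These give all the equations of \eqref{mhd}.

Let $e$ be the internal energy, so that $\mu\,\p_te=-p\,\p_tJ$. We also have $\p_tJ=N^j\cdot\p_jv$ and $\p_t(\frac12J|H|^2)=H\cdot\p_\beta v-\frac12|H|^2\p_tJ$. Hence the argument applies as well to
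\[
w=\mu\bigl(e+\tfrac12|v|^2\bigr)+\tfrac12J|H|^2,\qquad \mathbf F=qv-(H\cdot v)H ,
\]
which is the local conservation of energy.

\end{document}
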